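# Agnostic learning of sparse sets and mixtures from samples and weight queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study agnostic learning of a target that may occupy an exponentially small part of $\Sigma^n$. The learner can draw a string with probability proportional to an unknown nonnegative weight function, and can query the weight of any string. It is not told the total weight. For an arbitrary target, we give fully polynomial-time algorithms that

- learn a Boolean function to *relative* error $\mathrm{opt}+\varepsilon$, where the benchmark is the class of halfspaces with arbitrary weights, of decision trees, or of ordered branching programs; and
- learn a distribution to total variation distance $\mathrm{opt}+\varepsilon$, where the benchmark is the class of mixtures of $k$ product distributions, Markov chains, or probabilistic deterministic automata.

Both guarantees hold for every value of $\mathrm{opt}$. We also approximate the total weight whenever the target has inverse-polynomial overlap with a benchmark. Finally, we show that the first task requires exponentially many calls if either oracle is removed.

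## 1 Introduction

### 1.1 Background

An agnostic learner makes no assumption on its target. It must do almost as well as the best member of a benchmark class. For Boolean functions, error is usually measured as a fraction of the whole cube. In that sense, halfspaces can be learned agnostically in time $n^{\mathrm{poly}(1/\varepsilon)}$ [KKMS08], and decision trees in polynomial time with membership queries [GKK08].

These guarantees say nothing about a sparse target. If $f$ accepts $2^{n/2}$ strings, the zero function already has negligible error. A more informative measure is the *relative error*, which is the number of mistakes divided by $|f^{-1}(1)|$. It has recently been studied in property testing [CDH+25]. To obtain it from an ordinary learner, one must request exponentially small additive error.

Efficient algorithms for sparse targets have relied on the target belonging to the class. De, Diakonikolas and Servedio [DDS15] learn the uniform distribution on the satisfying assignments of a halfspace in polynomial time. Automata can be learned exactly from membership and equivalence queries [Ang87, BBB+00].

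The situation for distributions is similar. From samples, the algorithms of [FOS08, CM19] for mixtures of $k$ product distributions have an exponent that grows with $k$. Learning probabilistic deterministic automata is as hard as learning noisy parities [KMR+94]. Queries remove these obstacles when the model is correct: hidden Markov models can be learned in polynomial time from exact conditional probabilities [KKMZ23], and even from conditional samples [LM25].

This leaves the question we address. Can these classes be learned in polynomial time when the target is both exponentially sparse and far from the class?

### 1.2 Our model: dual access to a weight function

Let $\Sigma$ be an alphabet of size $q\ge2$, and let $\Omega=\Sigma^n$.

**Definition 1 (Dual access).** Let $W:\Omega\to\mathbb R_{\ge0}$ have total weight $Z=\sum_xW(x)>0$. *Dual access* to $W$ consists of two oracles. $\mathsf{SAMP}$ returns an independent draw from $W/Z$, and $\mathsf{EVAL}(x)$ returns $W(x)$. The number $Z$ is not given.

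When $Z=1$, this is the combined oracle of [BDKR05] and the dual model of [CR14]. When $W$ is Boolean, it provides uniform satisfying assignments and membership queries, as in relative-error testing [CDH+25]. It does not provide marginals or conditional samples.

### 1.3 Motivation and discussion

Suppose that an opaque program recognizes a set of rare valid inputs, and that random valid inputs are available. We would like a compact description of the set that no longer calls the program. Both false positives and false negatives should be few compared with the size of the set. A simple benchmark class is unlikely to fit such a set exactly.

Distillation of a generative model is another example. Many models can produce strings and score complete strings, sometimes only up to a constant factor. Our second result gives a stand-alone model that is as close to the original as the best small mixture of automata, up to $\varepsilon$. In particular, the misspecification error is not multiplied by the length of the strings.

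### 1.4 Our results and techniques

Table 1 summarizes the results. All running times are polynomial in $n$, $q$, $1/\varepsilon$ and the size parameters of the benchmark. To our knowledge, no polynomial-time algorithm with any of these guarantees has been published.

| Benchmark | Closest earlier guarantee | This paper |
|---|---|---|
| Halfspaces | target in the class, samples only [DDS15] | relative error $\mathrm{opt}+\varepsilon$ (Corollary 10) |
| Decision trees | additive error $\mathrm{opt}+\varepsilon$, queries [GKK08] | relative error $\mathrm{opt}+\varepsilon$ (Theorem 8) |
| Ordered branching programs, low-rank Boolean functions | target in the class, membership and equivalence queries [Ang87, BBB+00] | relative error $\mathrm{opt}+\varepsilon$ (Theorem 8) |
| Mixtures of products, Markov chains or deterministic automata | target of low rank, conditional access [KKMZ23, LM25] | distance $\mathrm{opt}+\varepsilon$ (Theorem 11) |

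*Table 1: Summary of results.*

Our hypotheses are efficiently evaluable programs, and need not belong to the benchmark class. Branching programs and automata read the coordinates in a known order. This is no restriction for halfspaces, decision trees or product distributions. General hidden Markov models, which [KKMZ23, LM25] handle in the realizable case, are not covered.

The proofs have three steps.

**Projection.** We compress a function, one coordinate at a time, while nearly preserving its inner product with every low-rank function. Nested projections of this kind underlie the tensor-train decomposition [Ose11] and tomography of matrix product states [CPF+10]. Bakshi et al. [BBK+25] use them for agnostic quantum tomography. We implement them classically with ratio estimators in the style of Van den Nest [VdN11], allowing oversampling as in [CGL+20]. The variance of these estimators does not depend on the density of the target.

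**Selection.** We turn preservation of inner products into an error bound with leading constant $1$. This step adapts calibrated multiaccuracy [GHK+23] to the counting measure. The difficulty is that the residual must remain samplable after each nonlinear update. We use an update that only shrinks the predictor, so that a samplable upper bound is always available.

**Level sets.** Total variation distance is not an inner product, and the level sets of a mixture need not have low rank. However, a Frank–Wolfe step [FW56] only has to compete with one component at a time. The level sets of a single component have low-rank approximations with small relative error, so the selection step applies to them.

### 1.5 Organization

Section 2 fixes notation. Section 3 gives the projection algorithm and uses it to estimate $Z$. Section 4 treats Boolean functions and proves the lower bounds. Section 5 treats mixtures.

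## 2 Preliminaries

Inner products and norms are taken with respect to the counting measure:
$$\langle F,G\rangle=\sum_xF(x)G(x),\qquad \|F\|^2=\langle F,F\rangle,\qquad |F|=\sum_x|F(x)|.$$
For Boolean $f\neq0$ and $h$, put $\mathrm{rel}(f,h)=|f-h|/|f|$. For distributions, $d_{TV}(D,Q)=1-\sum_x\min(D(x),Q(x))$.

At the cut after coordinate $t$, a function on $\Omega$ is a matrix with rows $x\in\Sigma^t$ and columns $z\in\Sigma^{n-t}$. The *rank* of the function is the largest rank of these matrices. An ordered branching program of width $r$ has rank at most $r$, since it has at most $r$ distinct rows at each cut. So does a decision tree with $r$ leaves, since it is a sum of at most $r$ product functions.

A *sub-distribution* is a function $\rho\ge0$ with $|\rho|\le1$. Its sampler returns $x$ with probability $\rho(x)$, and returns $\bot$ otherwise. Every estimator below takes the value $0$ on $\bot$.

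A function is *explicit* if it comes with a polynomial-size description from which it can be evaluated in polynomial time without the oracles. An explicit distribution must also be samplable in this way.

We count real arithmetic, square roots, comparisons and uniform random draws at unit cost. We also diagonalize symmetric matrices. Approximate diagonalization suffices, because we only need the eigenvectors of some matrix close to a given one.

**Fact 2 (Median of means).** If $\mathbb E\xi^2\le M$, then $O(\gamma^{-2}\log(1/\zeta))$ independent copies of $\xi$ give an estimate of $\mathbb E\xi$ within $\gamma\sqrt M$, with probability at least $1-\zeta$. The procedure does not need to know $M$.

We will store subspaces $U_0=\mathbb R$ and $U_t\subseteq U_{t-1}\otimes\mathbb R^\Sigma\subseteq\mathbb R^{\Sigma^t}$. For each $t$, we record an orthonormal basis of $U_t$ in the coordinates of $U_{t-1}\otimes\mathbb R^\Sigma$. A *stored function* is an element of one of these spaces, given by its coordinates.

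**Fact 3.** For a stored function $g\ne0$, one can evaluate $g$, compute $\|g\|$, and sample from $g^2/\|g\|^2$. The time is polynomial in $n$, $q$ and $\max_t\dim U_t$.

*Proof.* Evaluation is a product of matrices, and the norm is that of the coordinate vector. To sample, note that each slice $g(\cdot,\sigma)$ is a stored function of one coordinate fewer. Choose the last symbol $\sigma$ with probability $\|g(\cdot,\sigma)\|^2/\|g\|^2$, and recurse. ∎

## 3 Projection and counting

### 3.1 Preserving low-rank inner products

**Lemma 4.** Let $F:\Omega\to\mathbb R$ satisfy $F^2\le M\rho$ pointwise, where $\rho$ is a sub-distribution and $M>0$. Suppose we can sample from $\rho$ and evaluate $F$ and $M\rho$. The number $M$ need not be known.

There is an algorithm running in time $\mathrm{poly}(n,q,r,1/\delta,\log(1/\zeta))$ that outputs a stored function $g$ on $\Omega$. With probability at least $1-\zeta$, $g$ lies in the range of an orthogonal projection $\Pi$ such that

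1. $\|g-\Pi F\|\le\delta\sqrt M$;
2. $|\langle F-\Pi F,\varphi\rangle|\le\delta\sqrt M\,\|\varphi\|$ for every $\varphi$ of rank at most $r$.

*Proof.* Note that $\|F\|^2\le M$. Set $m=\lceil3rn^2/\delta^2\rceil$.

**Construction.** Suppose $U_{t-1}$ has been built and has dimension at most $m$. Let $e_1,\dots,e_d$ be the induced orthonormal basis of $V_t=U_{t-1}\otimes\mathbb R^\Sigma$, so that $d\le mq$. Define
$$A_{ab}=\frac1M\sum_{z\in\Sigma^{n-t}}\langle e_a,F(\cdot,z)\rangle\,\langle e_b,F(\cdot,z)\rangle .$$
The matrix $A$ is positive semidefinite and has trace at most $1$.

To estimate $A_{ab}$, draw $(x,z)\sim\rho$ and, independently, $x'\sim e_b^2$. Compute
$$\xi=\frac{F(x,z)\,e_a(x)\,F(x',z)}{M\rho(x,z)\;e_b(x')}.$$
Since $F$ vanishes wherever $\rho$ does, $\mathbb E\xi=A_{ab}$. Moreover,
$$\mathbb E\xi^2\le\frac1M\sum_{x,x',z:\ \rho(x,z)>0}\frac{F(x,z)^2}{M\rho(x,z)}\,e_a(x)^2F(x',z)^2\le\frac{\|e_a\|^2\|F\|^2}{M}\le1.$$
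By Fact 2, we can estimate every entry within $1/(md)$. This gives a symmetric matrix $\hat A$ with $\|\hat A-A\|_{op}\le1/m$. Let $U_t$ be spanned by the top $\min(m,d)$ eigenvectors of $\hat A$.

Finally, for each basis function $e$ of $U_n$, estimate $\langle F,e\rangle$ within $\delta\sqrt{M/m}$. For $x\sim e^2$, the variable $F(x)/e(x)$ has this mean and has second moment at most $M$. Let $g\in U_n$ have the estimated coordinates. We set the failure probabilities so that all estimates succeed with probability at least $1-\zeta$.

**Analysis.** Let $\Pi_t$ be the orthogonal projection onto $U_t\otimes\mathbb R^{\Sigma^{n-t}}$, and let $\Pi=\Pi_n$. Item 1 follows from the accuracy of the last estimates.

For item 2, let $v$ be a unit vector in $V_t$ orthogonal to $U_t$, written in the basis $(e_a)$. Such a vector exists only if $d>m$. By Weyl's inequality and the trace bound,
$$v^{\mathsf T}Av\le\lambda_{m+1}(\hat A)+\frac1m\le\lambda_{m+1}(A)+\frac2m\le\frac3m .$$
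Consider $E_t=(\Pi_{t-1}-\Pi_t)F$ as a matrix at cut $t$. Its columns are the projections of the columns of $F$ onto $V_t\cap U_t^\perp$. Hence $\|E_t\|_{op}^2\le3M/m$.

At the same cut, a function $\varphi$ of rank at most $r$ has nuclear norm at most $\sqrt r\,\|\varphi\|$. Since $\Pi_0$ is the identity,
$$|\langle F-\Pi F,\varphi\rangle|\le\sum_{t=1}^n|\langle E_t,\varphi\rangle|\le n\sqrt{3rM/m}\,\|\varphi\|\le\delta\sqrt M\,\|\varphi\|.\qquad∎$$

### 3.2 Estimating the total weight

**Theorem 5.** Given dual access to $W$ and parameters $r$ and $\tau,\gamma\in(0,1)$, there is an algorithm running in time $\mathrm{poly}(n,q,r,1/\tau,1/\gamma)$ that outputs either FAIL or a number $\hat Z$. With probability at least $9/10$, both of the following hold.

1. If it outputs $\hat Z$, then $|\hat Z-Z|\le\gamma Z$.
2. If some unit vector $\varphi$ of rank at most $r$ has $\langle\sqrt W,\varphi\rangle\ge\tau\sqrt Z$, then it does not output FAIL.

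*Proof.* The idea is to estimate one inner product twice, sampling once from each of its two arguments.

Apply Lemma 4 with $F=\sqrt W$, $\rho=W/Z$, $M=Z$ and $\delta=\tau/6$. If $g=0$, output FAIL. Otherwise put $\psi=g/\|g\|$ and $s=\langle F,\psi\rangle/\sqrt Z\in[-1,1]$.

Under the hypothesis of item 2, $\|\Pi F\|\ge(\tau-\delta)\sqrt Z$, so $\|g\|\ge(\tau-2\delta)\sqrt Z>0$. Also $\langle F,\psi\rangle=\langle\Pi F,\psi\rangle\ge\|g\|-\delta\sqrt Z$. Thus $s\ge\tau/2$.

Now consider two random variables.

- For $x\sim\psi^2$, the variable $F(x)/\psi(x)$ has mean $s\sqrt Z$ and second moment at most $Z$.
- For $x\sim W/Z$, the variable $\psi(x)/F(x)$ has mean $s/\sqrt Z$ and second moment at most $1/Z$.

Fact 2 gives estimates $a=(s+\kappa_1)\sqrt Z$ and $b=(s+\kappa_2)/\sqrt Z$ with $|\kappa_1|,|\kappa_2|\le\kappa:=\gamma\tau^2/100$. Output FAIL if $ab<\tau^2/8$. Otherwise output $\hat Z=a/b$.

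We have $|ab-s^2|\le3\kappa$. So the algorithm does not fail when $s\ge\tau/2$. Conversely, if it does not fail, then $|s|\ge\tau/4$, and
$$\Big|\frac{\hat Z}{Z}-1\Big|\le\frac{2\kappa}{|s|-\kappa}\le\gamma.\qquad∎$$

**Remark 6 (Normalization).** Suppose $|\hat Z-Z|\le\gamma Z$ with $\gamma\le1/3$. Put $B=\hat Z/(1-\gamma)$ and $P=W/B$. Then $Z\le B\le2Z$, and $P$ is a sub-distribution of mass at least $1-2\gamma$ that we can evaluate exactly.

The oracle $\mathsf{SAMP}$ is within total variation distance $2\gamma$ of a sampler for $P$. Suppose an algorithm draws at most $N$ samples from $P$, where $N$ does not depend on $\gamma$ or $B$. If $\gamma\le1/(20N)$, running it with $\mathsf{SAMP}$ instead adds at most $1/10$ to its failure probability.

## 4 Learning sets with relative error

### 4.1 Selecting a profitable set

Suppose that including a string $x$ earns $y(x)\in[0,1]$ and costs $\lambda$. A set with indicator $h$ then has profit $\langle y-\lambda,h\rangle$. The following proposition competes with every low-rank set. Its error scales with a bound on the total reward, and not with $|\Omega|$.

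**Proposition 7.** Let $P$ be a sub-distribution that we can sample and evaluate. Let $y:\Omega\to[0,1]$ be a function that we can evaluate, with $y\le BP$ for a given $B>0$. Let $\lambda,\varepsilon\in(0,1]$.

In time $\mathrm{poly}(n,q,r,1/\lambda,1/\varepsilon,\log(1/\zeta))$, one can compute an explicit Boolean function $h$ and an explicit distribution $\nu$ such that, with probability at least $1-\zeta$,

1. $\langle y-\lambda,h\rangle\ge\langle y-\lambda,c\rangle-\varepsilon B$ for every Boolean $c$ of rank at most $r$;
2. $h\le CB\nu$ pointwise, for a known $C=\mathrm{poly}(1/\lambda,1/\varepsilon)$.

*Proof.* Set $\alpha=\varepsilon\lambda/8$, $\eta=\varepsilon\lambda^2/16$ and $T=\lfloor\alpha^{-2}\rfloor+1$.

**Algorithm.** Start with $u=0$. Repeat the following round at most $T$ times.

- Let $h=\mathbf 1[u>\lambda]$.
- **(A)** Estimate $\langle u-y,h\rangle$ within $\varepsilon B/8$. If the estimate exceeds $3\varepsilon B/8$, replace $u$ by $u-\eta h$ and begin the next round.
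- **(B)** Otherwise, apply Lemma 4 to $F=y-u$ with $\delta=\alpha/(4(T+1))$, obtaining $g$. If $\|g\|\ge2\alpha\sqrt B$, replace $u$ by $u+g$ and begin the next round.
- Otherwise, stop and output $h$.

The functions $u$ and $h$ are explicit. To evaluate them at a string, replay the updates at that string. We assume below that all estimates and all calls to Lemma 4 succeed, which a union bound ensures with probability $1-\zeta$.

**Access to the residual.** Let $g_1,\dots,g_J$ be the functions added so far in step (B). We maintain three invariants:
$$\|y-u\|^2\le B,\qquad \|g_j\|\le2\sqrt B,\qquad |u(x)|\le\sum_{j\le J}|g_j(x)|\ \text{ for all }x. \tag{1}$$
They hold initially because $\|y\|^2\le|y|\le B$. They imply $\|u\|\le2\sqrt B$, and therefore $|h|\le4B/\lambda^2$.

By Cauchy–Schwarz and $y^2\le BP$,
$$(y-u)^2\le(J+1)\Big(BP+\sum_jg_j^2\Big)=M\rho,$$
where
$$M=(J+1)\Big(B+\sum_j\|g_j\|^2\Big)\le4(T+1)^2B .$$
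Here $\rho$ is a mixture, with known weights, of $P$ and the distributions $g_j^2/\|g_j\|^2$. So we can sample and evaluate $\rho$. Step (B) can therefore be carried out, and $\delta\sqrt M\le\alpha\sqrt B/2$.

For step (A), draw $x\sim\rho$ and use $(u(x)-y(x))h(x)/\rho(x)$. Its mean is $\langle u-y,h\rangle$. Its second moment is at most $M|h|\le16(T+1)^2B^2/\lambda^2$. By Fact 2, the number of samples needed is polynomial and does not depend on $B$.

**Progress.** If step (A) updates $u$, then $\langle u-y,h\rangle\ge\varepsilon B/4$. So $\|y-u\|^2$ decreases by at least
$$2\eta\cdot\frac{\varepsilon B}4-\eta^2\cdot\frac{4B}{\lambda^2}=\alpha^2B .$$
This update changes $u$ only where $u>\lambda\ge\eta$. It therefore never increases $|u(x)|$, and (1) is preserved.

If step (B) updates $u$, then $\|y-u\|^2$ decreases by
$$\|\Pi F\|^2-\|g-\Pi F\|^2\ge\Big(\frac94-\frac14\Big)\alpha^2B .$$
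Also $\|g\|\le\|F\|+\delta\sqrt M\le2\sqrt B$, so (1) is again preserved.

There are thus at most $\alpha^{-2}$ updates, and the algorithm stops within $T$ rounds.

**Correctness.** When it stops, $\langle u-y,h\rangle\le\varepsilon B/2$. Let $c$ be Boolean of rank at most $r$. If $\lambda|c|>B$, then $c$ has negative profit, and we may replace it by $0$. So assume $\|c\|^2=|c|\le B/\lambda$. The last call to Lemma 4 gives
$$|\langle y-u,c\rangle|\le\big(\|g\|+2\delta\sqrt M\big)\|c\|\le\frac{3\alpha B}{\sqrt\lambda}\le\frac{\varepsilon B}2 .$$
Since $h$ maximizes $\langle u-\lambda,\cdot\rangle$ over all Boolean functions,
$$\langle y-\lambda,h\rangle\ge\langle u-\lambda,h\rangle-\frac{\varepsilon B}2\ge\langle u-\lambda,c\rangle-\frac{\varepsilon B}2\ge\langle y-\lambda,c\rangle-\varepsilon B .$$

For item 2, note that $h\le u^2/\lambda^2\le(J/\lambda^2)\sum_jg_j^2$. Take $\nu$ proportional to $\sum_jg_j^2$, or uniform if $J=0$, and take $C=4T^2/\lambda^2$. ∎

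### 4.2 Decision trees and branching programs

**Theorem 8.** Given dual access to an arbitrary nonzero $f:\Omega\to\{0,1\}$, there is an algorithm running in time $\mathrm{poly}(n,q,r,1/\varepsilon)$ that outputs an explicit Boolean function $h$. With probability at least $2/3$,
$$\mathrm{rel}(f,h)\le\min_c\mathrm{rel}(f,c)+\varepsilon,$$
where $c$ ranges over all Boolean functions of rank at most $r$. These include decision trees with $r$ leaves and ordered branching programs of width $r$.

*Proof.* Here $Z=|f|$. Let $c$ attain the minimum. Every Boolean $h$ satisfies
$$|f-h|=Z-2\langle f-\tfrac12,h\rangle. \tag{2}$$

Run Theorem 5 with $\tau=\sqrt\varepsilon$ and with $\gamma$ as in Remark 6. If $\mathrm{rel}(f,c)\le1-\varepsilon$, then $c\neq0$, and (2) gives
$$2\langle f,c\rangle\ge\varepsilon Z+|c|\ge2\sqrt{\varepsilon Z}\,\|c\|.$$
In that case Theorem 5 does not fail. So if it does fail, we may output $h=0$, which has relative error $1$.

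Otherwise, Remark 6 provides $B\in[Z,2Z]$ and access to $P=f/B$. Apply Proposition 7 with $y=f$, $\lambda=1/2$, accuracy $\varepsilon/4$ and $\zeta=1/10$. By (2),
$$|f-h|\le|f-c|+\varepsilon B/2\le|f-c|+\varepsilon Z .$$
The total failure probability is at most $3/10$. ∎

### 4.3 Halfspaces

A halfspace with large weights can have exponential rank. We show that it is close, in relative error, to a function of small rank. We prove this for a larger class, which we will need in Section 5.

A *threshold automaton of width $w$* has a start state $s_0\in[w]$ and transitions $s_t=\pi_t(s_{t-1},x_t)\in[w]$. It also has scores $a_t(s,\sigma)\in\mathbb R\cup\{-\infty\}$ and a threshold $b\in\mathbb R$. It accepts $x$ if $\sum_ta_t(s_{t-1},x_t)\ge b$. A halfspace is a threshold automaton of width $1$.

The next lemma uses the rounding argument developed for counting knapsack solutions [GKM+11].

**Lemma 9.** Let $c$ be computed by a threshold automaton of width $w$, and let $\beta\in(0,1]$. There is a Boolean function $c'\ge c$ of rank $O(wn^2\log q/\beta)$ with $|c'|\le(1+\beta)|c|$.

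*Proof.* Let $C_t(s,v)$ be the set of suffixes accepted after $t$ steps, from state $s$ with accumulated score $v$. Put $\theta=1+\beta/(2n)$. Divide the integers from $0$ to $q^n$ into the buckets $\{0\}$ and $[\theta^j,\theta^{j+1})$ for $j\ge0$. There are $O(n^2\log q/\beta)$ buckets.

We define sets $A_t(s,v)$, increasing in $v$, by downward induction on $t$. Start with $A_n=C_n$. For $t<n$, let
$$B_t(s,v)=\big\{\sigma z:\ z\in A_{t+1}\big(\pi_{t+1}(s,\sigma),\,v+a_{t+1}(s,\sigma)\big)\big\}.$$
For fixed $s$, these sets form a chain that increases with $v$. Let $A_t(s,v)$ be the largest member of this chain whose size lies in the same bucket as $|B_t(s,v)|$.

Then $A_t(s,v)$ increases with $v$, contains $B_t(s,v)$, and has size at most $\theta|B_t(s,v)|$. By induction,
$$A_t(s,v)\supseteq C_t(s,v)\qquad\text{and}\qquad|A_t(s,v)|\le\theta^{n-t}|C_t(s,v)|.$$
Let $c'$ be the indicator of $A_0(s_0,0)$. Then $c'\ge c$ and $|c'|\le\theta^n|c|\le(1+\beta)|c|$.

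Each set $A_t(s,v)$ equals some $B_t(s,v')$, so fixing its first symbol leaves a set of the form $A_{t+1}(\cdot,\cdot)$. Hence every row of $c'$ at cut $t$ is the indicator of some $A_t(s,v)$. There is at most one such set for each state and bucket, which gives the rank bound. ∎

**Corollary 10.** The guarantee of Theorem 8 holds against all halfspaces on $\{0,1\}^n$, in time $\mathrm{poly}(n,1/\varepsilon)$. It holds against all threshold automata of width $w$, in time $\mathrm{poly}(n,q,w,1/\varepsilon)$.

*Proof.* If a benchmark $c$ has $|c|>2|f|$, then the zero function has smaller error. Otherwise, Lemma 9 with $\beta=\varepsilon/4$ changes its relative error by at most $\varepsilon/2$. Apply Theorem 8 with accuracy $\varepsilon/2$. ∎

#### Lower bounds

Both oracles are necessary, even with unlimited computation. Take $\Sigma=\{0,1\}$ and $\varepsilon=1/4$. The benchmarks used below are constants and point functions, which are halfspaces and have rank at most $1$.

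*Without $\mathsf{SAMP}$, $\Omega(2^n)$ calls are needed.* Let $f$ be the indicator of a uniformly random point. The learner must output $f$ exactly. With $N$ evaluation queries, it does so with probability at most $(N+1)/2^n$.

*Without $\mathsf{EVAL}$, $\Omega(2^{n/2})$ calls are needed.* Let $f_0\equiv1$, and let $f_1$ be the indicator of a uniformly random set of size $2^n/4$. A correct output for $f_0$ has $|h|\ge\frac34 2^n$. A correct output for $f_1$ has relative error at most $5/4$, so $|h|\le\frac9{16}2^n$. A learner therefore distinguishes the two cases with advantage at least $1/3$.

However, conditioned on having no repetition, $N$ samples form a uniformly random tuple of distinct strings in both cases. A repetition has probability $O(N^2/2^n)$.

## 5 Learning mixtures in total variation distance

A *probabilistic deterministic automaton of width $w$* is a distribution
$$Q(x)=\prod_{t=1}^np_t(x_t\mid s_{t-1}),\qquad s_t=\pi_t(s_{t-1},x_t)\in[w],$$
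with a fixed start state. Product distributions have width $1$, and Markov chains have width at most $q$. Let $\mathcal M_{k,w}$ be the class of mixtures of $k$ such automata. The components may have different transition functions.

We will use two properties of such a $Q$. The unit vector $\sqrt Q$ has rank at most $w$. For $\theta>0$, the set $\{Q\ge\theta\}$ is accepted by a threshold automaton of width $w$, with scores $\log p_t$.

**Theorem 11.** Given dual access to an arbitrary $W$, let $D=W/Z$. There is an algorithm running in time $\mathrm{poly}(n,q,k,w,1/\varepsilon)$ that, with probability at least $2/3$, outputs a distribution $\hat Q$ with
$$d_{TV}(D,\hat Q)\le\inf_{Q\in\mathcal M_{k,w}}d_{TV}(D,Q)+\varepsilon .$$
Without further oracle calls, $\hat Q$ can be sampled exactly in expected polynomial time, and evaluated up to its normalizing constant in polynomial time.

**High-level idea.** We increase the overlap between the hypothesis and the target in small steps. At each step, a function $g$ marks the strings where the hypothesis is too light. We add a measure that collects almost as much of $g$ as any single automaton does. Mass far above the target earns no credit, which prevents the new measure from concentrating on a few strings.

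### 5.1 Competing with one component

**Lemma 12.** Let $P$ be a sub-distribution that we can sample and evaluate, and let $g:\Omega\to[0,1]$ be a function that we can evaluate. Let $K\ge1$, let $1/\beta\ge2$ be an integer, and put $K'=K/\beta$.

In time $\mathrm{poly}(n,q,w,K,1/\beta,\log(1/\zeta))$, one can compute an explicit function $R\ge0$ such that, with probability at least $1-\zeta$,

1. $|R|\le1$, and $R$ is at most a known polynomial multiple of an explicit distribution;
2. every probabilistic deterministic automaton $Q$ of width $w$ satisfies
$$\langle g,\min(R,K'P)\rangle\ge\langle g,\min(Q,KP)\rangle-7\beta .$$

*Proof.* Let $\theta_j=(1+\beta)^{-j}$ and $\Delta_j=\theta_j-\theta_{j+1}$. Choose $L=O(\beta^{-1}(n\log q+\log(1/\beta)))$ so that $\theta_L\le\beta/q^n$. For $z\in[0,1]$, telescoping gives
$$(1-\beta)z-\theta_L\le\sum_{j=0}^L\Delta_j\mathbf 1[z\ge\theta_j]\le z . \tag{3}$$
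The upper bound holds for all $z\ge0$.

**Construction.** For $0\le j\le L$, define
$$y_j=g\cdot\mathbf 1[KP\ge\theta_j],\qquad B_j=K/\theta_j .$$
Then $y_j\le B_jP$. Let $r$ be the rank bound of Lemma 9. For each $\lambda\in\{\beta,2\beta,\dots,1\}$, do the following.

- Apply Proposition 7 to each $y_j$, with cost $\lambda$ and accuracy $\varepsilon'=\beta/(K(L+1))$. Call the output $h_j$, and set $H=\sum_j\Delta_jh_j$.
- Since $\Delta_jB_j\le K$, item 2 of that proposition gives $H\le CK(L+1)\nu$ for an explicit distribution $\nu$. Average the bounded variable $H/\nu$ under $\nu$ to obtain $\hat m\in[\,|H|,\,|H|+\beta^2]$.
- Put $R_\lambda=H/\max(\hat m,\beta)$.

Each $R_\lambda$ satisfies item 1. Its value $\langle g,\min(R_\lambda,K'P)\rangle$ is the mean of $g(x)\min(R_\lambda(x)/P(x),K')$ for $x\sim P$. This is a bounded function of a sample and its probability, so it can be estimated by averaging, as in [CR14]. Estimate each value within $\beta/2$, and output the $R_\lambda$ with the largest estimate.

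**Analysis.** Assume that all subroutines succeed. Fix $Q$ and put $v=\langle g,\min(Q,KP)\rangle\le1$. It suffices to show that some $R_\lambda$ has value at least $v-6\beta$. This is trivial if $v<6\beta$. Otherwise, take the grid point $\lambda\in(v-6\beta,\,v-5\beta]$.

Let $c_j$ be the approximation of $\mathbf 1[Q\ge\theta_j]$ given by Lemma 9. Applying (3) to $\min(Q,KP)$ and to $Q$ gives
$$\sum_j\Delta_j\langle y_j,c_j\rangle\ge v-2\beta,\qquad\sum_j\Delta_j|c_j|\le1+\beta .$$
Put $V=\sum_j\Delta_j\langle y_j,h_j\rangle$. The errors from Proposition 7 add up to $\sum_j\Delta_j\varepsilon'B_j\le\beta$. Therefore
$$V-\lambda|H|\ge(v-2\beta)-\lambda(1+\beta)-\beta\ge v-\lambda-4\beta\ge\beta .$$
In particular $|H|\ge V\ge\beta$, so $R_\lambda=H/\hat m$ with $\hat m\ge\beta$.

Write $V=\langle g,H^\flat\rangle$, where $H^\flat=\sum_j\Delta_jh_j\mathbf 1[KP\ge\theta_j]$. By (3), $H^\flat\le\min(H,KP)$. Hence $H^\flat/\hat m\le\min(R_\lambda,K'P)$. The value of $R_\lambda$ is thus at least
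$$\frac V{\hat m}\ge\frac{\lambda|H|+\beta}{|H|+\beta^2}\ge\lambda>v-6\beta .\qquad∎$$

### 5.2 Proof of Theorem 11

Set $\beta=1/\lceil13/\varepsilon\rceil$, $K=k/\beta$, $K'=K/\beta$, $\eta=(\beta/K')^2$ and $T=\lceil\eta^{-1}\ln(1/\beta)\rceil$. Fix any $Q=\sum_{i\le k}\alpha_iQ_i\in\mathcal M_{k,w}$. Neither the algorithm nor its success event depends on this choice.

**Normalization.** Suppose $d_{TV}(D,Q)\le1-\varepsilon$. Then
$$\varepsilon\le\langle\sqrt D,\sqrt Q\rangle\le\sum_i\sqrt{\alpha_i}\,\langle\sqrt D,\sqrt{Q_i}\rangle\le\sqrt k\,\max_i\langle\sqrt D,\sqrt{Q_i}\rangle .$$
So Theorem 5, run with $r=w$ and $\tau=\varepsilon/\sqrt k$, does not fail. If it does fail, any output is valid, and we return the uniform distribution.

Otherwise, we use Remark 6 with the further requirement $\gamma\le\beta/2$. It provides access to a sub-distribution $P\le D$ with $|D-P|\le\beta$.

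**A smooth objective.** For $S\ge0$, let $\mathrm{ov}(S)=\sum_x\min(P(x),S(x))$. Define
$$\chi(z)=\int_0^z\min\{1,(1-s)_+/\beta\}\,ds,\qquad\Psi(S)=\sum_{x:P(x)>0}P(x)\,\chi\big(S(x)/P(x)\big).$$
The function $\chi$ is nondecreasing and concave. Its derivative takes values in $[0,1]$, is $(1/\beta)$-Lipschitz, and vanishes on $[1,\infty)$. Also,
$$\mathrm{ov}(S)-\beta\le\Psi(S)\le\mathrm{ov}(S). \tag{4}$$

**Algorithm.** Start with $S_0=0$. For $t=0,\dots,T-1$, let $g_t=\chi'(S_t/P)$, with $g_t=0$ where $P=0$. Apply Lemma 12 to $g_t$ with $\zeta=1/(10T)$, obtaining $R_t$. Set
$$S_{t+1}=(1-\eta)S_t+\eta R_t .$$
Finally, let $S=(1-\beta)S_T+\beta q^{-n}$, and output $\hat Q=S/|S|$.

The description of $R_t$ does not refer to $g_t$ or to earlier iterates, so description sizes add across rounds. We have $\beta\le|S|\le1$. By item 1 of Lemma 12, $S$ is at most a polynomial multiple of an explicit distribution. Rejection sampling therefore draws from $\hat Q$ in expected polynomial time.

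**Truncating the benchmark.** Let $Q^\flat=\sum_i\alpha_i\min(Q_i,KP)$. Call $i$ *heavy* if $\alpha_i\ge1/K$. The other components have total weight at most $k/K=\beta$.

If a heavy component is truncated at $x$, then $Q^\flat(x)\ge P(x)$. If none is, then $Q^\flat(x)\ge\sum_{i\text{ heavy}}\alpha_iQ_i(x)$. Thus
$$\mathrm{ov}(Q^\flat)\ge\mathrm{ov}(Q)-\beta . \tag{5}$$

**Convergence.** Put $G_t=\Psi(Q^\flat)-\Psi(S_t)$ and $R_t^\flat=\min(R_t,K'P)$. Average item 2 of Lemma 12 over the components, and use concavity of $\Psi$:
$$\langle g_t,R_t^\flat-S_t\rangle\ge\langle g_t,Q^\flat-S_t\rangle-7\beta\ge G_t-7\beta .$$

For $z\ge0$ and $z'\in[0,K']$, we have
$$\chi\big((1-\eta)z+\eta z'\big)\ge\chi(z)+\eta\chi'(z)(z'-z)-\frac{\eta^2K'^2}{2\beta}.$$
When $z\le2$, this follows from the Lipschitz bound on $\chi'$, since $|z'-z|\le K'$. When $z>2$, both arguments of $\chi$ are at least $1$, where $\chi$ is constant.

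Apply this inequality with $z=S_t(x)/P(x)$ and $z'=R_t^\flat(x)/P(x)$, multiply by $P(x)$, and sum over $x$. Since $\Psi$ is nondecreasing and $R_t\ge R_t^\flat$,
$$G_{t+1}\le(1-\eta)G_t+7\beta\eta+\frac{\eta^2K'^2}{2\beta}\le(1-\eta)G_t+8\beta\eta .$$
As $G_0\le1$, we obtain $G_T\le9\beta$.

By (4) and (5), $\mathrm{ov}(S_T)\ge\mathrm{ov}(Q)-11\beta$. Hence $\mathrm{ov}(S)\ge\mathrm{ov}(Q)-12\beta$. Using $\hat Q\ge S$, $D\ge P$ and $|D-P|\le\beta$,
$$1-d_{TV}(D,\hat Q)\ge\mathrm{ov}(S)\ge\mathrm{ov}(Q)-12\beta\ge1-d_{TV}(D,Q)-13\beta .$$
Since $13\beta\le\varepsilon$, this is the claimed bound. Theorem 5, Remark 6 and the calls to Lemma 12 each contribute at most $1/10$ to the failure probability. ∎
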